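# A Volume Proof of the Birthday Paradox Lower Bound for Sparse Vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Silwal, Woodruff and Zhang showed that a linear map needs $\Omega(s^2)$ dimensions to preserve the norms of $99\%$ of random $s$-sparse vectors. Their theorem covers exact preservation in $\ell_p$ for even $p$, and preservation in $\ell_2$ up to relative error $C/s$ for a small constant $C$.

We give a short, self-contained proof that averages a single determinant, the squared volume spanned by $s$ random normalized columns. Norm preservation makes this average large, while the rank bounds it by the probability that hashing has no collision. The proof needs no second moment estimate and no Carbery–Wright inequality. It improves the bound from $s^2/1000$ to $s^2/5$, and in the exact setting it shows that hashing into equal buckets is the best linear map. We also recover the extensions to smooth maps, encoder-decoder schemes and inner products.

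## 1 Introduction

The Johnson–Lindenstrauss (JL) lemma [JL84] reduces the dimension of any Euclidean point set at the price of a small distortion. If the vectors are sparse and a few of them may be lost, hashing avoids distortion altogether.

**Definition 1.1 (Birthday paradox map).** Assign each of the $d$ coordinates to one of $m$ buckets, and send $x\in\mathbb R^d$ to its vector of bucket sums. We call the map *balanced* if every bucket receives $d/m$ coordinates.

A vector whose non-zero entries lie in different buckets keeps all of its $\ell_p$ norms. For an $s$-sparse vector and a random assignment, $O(s^2)$ buckets make this happen with probability $0.99$.

Silwal, Woodruff and Zhang [SWZ25] proved that no linear map does asymptotically better. Their proof uses a dyadic decomposition of the Gram matrix, a second moment computation in two cases, and an anti-concentration theorem for polynomials. Since the upper bound only counts collisions, we ask:

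> *(Q) Can the birthday calculation itself prove the lower bound, for an arbitrary matrix?*

It can, once the indicator of "no collision" is replaced by a determinant.

## 2 Our Contributions

We use the hard distribution of [SWZ25].

**Definition 2.1.** A sample from $\mathrm{Unif}_{t,r}$ is a vector in $\mathbb R^d$ with independent $N(0,r)$ entries on a uniformly random $t$-subset of $[d]$, and zeros elsewhere. We abbreviate $\mathrm{Unif}_{t,1}$ to $\mathrm{Unif}_t$.

**• Linear maps.** Our main result is a new proof of the following theorem.

**Theorem 2.2 (see Theorems 5.2 and 5.4).** *Let $d\ge s^2$, let $A:\mathbb R^d\to\mathbb R^m$ be linear, and let $u\sim\mathrm{Unif}_s$. Each of the following conditions implies $m\ge s^2/5$.*

1. *For some even integer $p\ge2$, we have $\|Au\|_p=\|u\|_p$ with probability at least $0.99$.*
2. *For some $\gamma\le 1/(10s)$, we have $\big|\|Au\|_2^2-\|u\|_2^2\big|\le\gamma\|u\|_2^2$ with probability at least $0.99$.*

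The formal statements in [SWZ25] take $d=s^2$, assume the guarantee for every $\mathrm{Unif}_t$ with $1\le t\le s$, and conclude that $m\ge s^2/1000$. They are therefore special cases of Theorem 2.2.

**• Extensions.** We also reprove the other three average-case lower bounds in Section 5 of [SWZ25]. The table lists our versions of all five.

| Map | Guarantee, with probability $0.99$ | Lower bound | Theorem |
|---|---|---|---|
| Linear | exact $\ell_p$ norm, $p$ even | $s^2/5$ | 5.2 |
| Linear | squared $\ell_2$ norm, error $1/(10s)$ | $s^2/5$ | 5.4 |
| Differentiable | squared $\ell_2$ norm, error $1/(10s)$ | $s^2/5$ | 5.5 |
| Differentiable encoder and decoder | squared $\ell_2$ norm, error $1/(10s)$ | $s^2/5$ | 5.5 |
| Linear | inner products, error $1/(100s)$ | $s^2/25$ | 5.6 |

The second part of [SWZ25] concerns non-negative vectors. It is independent of these bounds, and we do not treat it.

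## 3 Technical Overview

Let $A_T$ consist of the columns of $A$ indexed by the random support $T$. Given $T$, the size of the error $\|Au\|_2^2-\|u\|_2^2$ is tied to
$$z(T)=\|A_T^\top A_T-I\|_F^2 .$$
Low rank makes the mean of $z(T)$ large. This is not enough, because the mean could come from the $1\%$ of supports on which $A$ is allowed to fail. Most of the proof in [SWZ25] is spent excluding this possibility for a closely related quantity.

We work instead with $V(T)$, the squared volume spanned by the normalized columns of $A_T$. For a birthday paradox map, $V(T)$ is exactly the indicator that $T$ has no collision. For a general matrix it has two useful properties.

1. **Low rank makes its mean small.** The sum of all the $V(T)$ is a coefficient of a characteristic polynomial. It is largest when the non-zero eigenvalues are equal, as they are for balanced hashing.
2. **Norm preservation makes it close to $1$.** We will see that $V(T)\ge1-z(T)$, and the characteristic function of a Gaussian quadratic form controls $z(T)$.

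Since $V(T)\ge0$, the exceptional supports cannot cancel the contribution of the others. Comparing two bounds on $\mathbb E\,V(T)$ therefore finishes the proof.

## 4 Related Works

**Average-case lower bounds.** The only earlier proof we know is that of [SWZ25]. It develops the rank method used by Alon [Alo03] for the JL lemma, and applies the Paley–Zygmund and Carbery–Wright [CW01] inequalities. We use none of its lemmas. Besides the hard distribution, we keep three of its ideas: conditioning on the support to study a Gram submatrix, comparing coefficients when $p$ is even, and linearizing a smooth map at the origin.

**Volumes of random column subsets.** The volume inequality in Lemma 5.1 is known. Cahill and Casazza [CC19, Section 5] showed that tight frames maximize the sum of squared volumes among equal norm frames, and derived a generalization of the Welch bound. See [BFG+23] for a version for measures, and [FNZ18] for a related calculation on the Dvoretzky–Rogers lemma. The identity behind the lemma is also the basis of volume sampling [DR10]. We include the short proof. Our contribution is the reduction of the embedding lower bounds to this inequality.

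**Anti-concentration.** Bounding concentration through a characteristic function is a classical method [Ess66]. We need only one value of the characteristic function, which can be computed explicitly.

## 5 Average-Case Lower Bounds via Volumes

Throughout, $d\ge s^2$ and $s\ge2$. (For $s=1$ the dimension bounds say only that $m\ge1$, which is immediate.) Let $A$ be a real matrix with columns $A_1,\dots,A_d$. Let $B$ be obtained by scaling every non-zero column of $A$ to unit Euclidean length. For $T\subseteq[d]$, define
$$V(T)=\det\big(B_T^\top B_T\big)\ge0 .$$
If the columns of $A_T$ are non-zero and pairwise orthogonal, then $V(T)=1$.

**Lemma 5.1 (Birthday paradox for volumes).** *Suppose $\operatorname{rank}A\le m$, where $1\le m\le d$. For a uniformly random $s$-subset $T$ of $[d]$,*
$$\mathbb E\,V(T)\ \le\ \beta:=\frac{\binom ms (d/m)^s}{\binom ds}\ \le\ \exp\left(-\binom s2\Big(\frac1m-\frac1d\Big)\right).$$
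*In particular, any matrix with $\mathbb E\,V(T)\ge1/2$ has rank at least $s^2/5$.*

*Proof.* The matrix $G=B^\top B$ is positive semidefinite, with rank at most $m$ and trace at most $d$. Let $\lambda_1,\dots,\lambda_m$ be its $m$ largest eigenvalues. Comparing coefficients of $x^s$ in $\det(I+xG)=\prod_{j=1}^m(1+x\lambda_j)$ gives
$$\sum_{|T|=s}V(T)=\sum_{j_1<\dots<j_s}\lambda_{j_1}\cdots\lambda_{j_s}\le\binom ms\Big(\frac dm\Big)^s,$$
where the last step is Maclaurin's inequality (Lemma A.1). This is the first bound. If $m<s$ then $\beta=0$, and otherwise
$$\beta=\prod_{i=0}^{s-1}\frac{1-i/m}{1-i/d}\le\prod_{i=0}^{s-1}\Big(1-\frac im+\frac id\Big)\le\exp\left(-\binom s2\Big(\frac1m-\frac1d\Big)\right).$$
Finally, if $\mathbb E\,V(T)\ge1/2$, we take $m=\operatorname{rank}A$ and obtain $\frac{s^2}{4m}\le\binom s2\frac1m\le\ln2+\frac12<\frac54$. ∎

### 5.1 Exact preservation

**Theorem 5.2.** *Let $p\ge2$ be even and let $A:\mathbb R^d\to\mathbb R^m$ be linear. Then*
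$$\Pr_{u\sim\mathrm{Unif}_s}\big(\|Au\|_p=\|u\|_p\big)\le\mathbb E\,V(T).$$
*Hence $m\ge s^2/5$ whenever this probability is at least $1/2$.*

*Proof.* Condition on the support $T$. Then $\|Au\|_p^p-\|u\|_p^p$ is a polynomial in $(u_i)_{i\in T}$. If it is not the zero polynomial, it vanishes with probability $0\le V(T)$.

Suppose it is the zero polynomial. The coefficient of $u_i^p$ shows that $A_i\ne0$ for $i\in T$. Now take distinct $i,j\in T$. For $p=2$, the coefficient of $u_iu_j$ is $2\langle A_i,A_j\rangle$, so this inner product is zero. For $p\ge4$, the coefficient of $u_i^{p-2}u_j^2$ is $\binom p2\sum_kA_{ki}^{p-2}A_{kj}^2$. Its terms are non-negative, so $A_i$ and $A_j$ have disjoint supports. In both cases the columns of $A_T$ are orthogonal, and $V(T)=1$.

Averaging over $T$ proves the inequality, and Lemma 5.1 gives the bound on $m$. ∎

When $m$ divides $d$, exactly $\binom ms(d/m)^s$ supports have no collision under a balanced birthday paradox map. This map therefore attains the bound $\beta$, and no linear map into $\mathbb R^m$ succeeds more often.

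### 5.2 Approximate preservation

Write $Q(u)=\|Au\|_2^2-\|u\|_2^2$, and recall that $z(T)=\|A_T^\top A_T-I\|_F^2$.

**Lemma 5.3.** *Fix $T\subseteq[d]$, and let $u$ be a standard Gaussian vector supported on $T$. Then*
$$1-V(T)\ \le\ \min\{z(T),1\}\ \le\ 4\,\mathbb E\sin^2Q(u).$$

*Proof.* Let $\mu_j$ be the eigenvalues of $A_T^\top A_T-I$, so that $z=z(T)=\sum_j\mu_j^2$.

The first inequality is trivial if $z\ge1$. Otherwise every $|\mu_j|<1$, so the columns of $A_T$ are non-zero. Using $x\le e^{x-1}$ and taking a trace, we have $\prod_{i\in T}\|A_i\|_2^2\le\exp(\sum_j\mu_j)$. Since $e^{-\mu}\ge1-\mu$,
$$V(T)=\frac{\prod_j(1+\mu_j)}{\prod_{i\in T}\|A_i\|_2^2}\ge\prod_j(1+\mu_j)e^{-\mu_j}\ge\prod_j(1-\mu_j^2)\ge1-z.$$

For the second inequality, rotation invariance shows that $Q(u)$ is distributed as $\sum_j\mu_jg_j^2$, with independent standard Gaussians $g_j$. The Gaussian integral $\mathbb E\,e^{\mathrm i\theta g_j^2}=(1-2\mathrm i\theta)^{-1/2}$ gives
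$$1-2\,\mathbb E\sin^2Q=\mathbb E\cos2Q\le\big|\mathbb E\,e^{2\mathrm iQ}\big|=\prod_j(1+16\mu_j^2)^{-1/4}\le(1+16z)^{-1/4}.$$
The right side is convex and decreasing in $z$. It equals $1$ at $z=0$ and is below $1/2$ at $z=1$. It is therefore at most $1-\frac12\min\{z,1\}$. ∎

**Theorem 5.4.** *Let $\gamma\le1/(10s)$, and let $A:\mathbb R^d\to\mathbb R^m$ be a linear map with*
$$\Pr_{u\sim\mathrm{Unif}_s}\big(|Q(u)|\le\gamma\|u\|_2^2\big)\ge0.99 .$$
*Then $m\ge\operatorname{rank}A\ge s^2/5$.*

*Proof.* Since $\sin^2x\le\min\{1,|x|\}$, the hypothesis gives
$$\mathbb E\sin^2Q(u)\le0.01+\gamma\,\mathbb E\|u\|_2^2=0.01+\gamma s\le0.11 .$$
Averaging Lemma 5.3 over $T$ yields $\mathbb E\,V(T)\ge0.56$, and Lemma 5.1 applies. ∎

This completes the proof of Theorem 2.2.

### 5.3 Extensions

The next theorem treats an encoder $f$ followed by a decoder $g$. Taking $g$ to be the identity gives the bound for smooth embeddings.

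**Theorem 5.5.** *Let $f:\mathbb R^d\to\mathbb R^m$ and $g:\mathbb R^m\to\mathbb R^k$ be differentiable, let $h=g\circ f$, and let $\gamma\le1/(10s)$. Suppose that for every $r>0$,*
$$\Pr_{x\sim\mathrm{Unif}_{s,r}}\Big(\big|\|h(x)\|_2^2-\|x\|_2^2\big|\le\gamma\|x\|_2^2\Big)\ge0.99 .$$
*Then $m\ge s^2/5$.*

*Proof.* By the chain rule, the Jacobian $A$ of $h$ at $0$ has rank at most $m$. Let $u\sim\mathrm{Unif}_s$, and let $E_n$ be the event
$$\big|\|n\,h(u/n)\|_2^2-\|u\|_2^2\big|\le\gamma\|u\|_2^2 .$$
The hypothesis with $r=n^{-2}$ gives $\Pr(E_n)\ge0.99$. So with probability at least $0.99$, infinitely many $E_n$ occur.

For any such $u$, we have $h(u/n)\to0$ along a subsequence, so $h(0)=0$. Consequently $n\,h(u/n)\to Au$, and passing to the limit gives $|Q(u)|\le\gamma\|u\|_2^2$. Theorem 5.4 now shows that $\operatorname{rank}A\ge s^2/5$. ∎

For inner products, we view two disjoint supports as the halves of a single support.

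**Theorem 5.6.** *Let $d=s^2$, $t=\lfloor s/2\rfloor$ and $\gamma\le1/(100s)$. Let $A:\mathbb R^d\to\mathbb R^m$ be linear, and suppose that at least $99\%$ of its columns satisfy $\big|\|A_i\|_2^2-1\big|\le\gamma$. If independent $x,y\sim\mathrm{Unif}_t$ satisfy*
$$\Pr\big(|\langle Ax,Ay\rangle-\langle x,y\rangle|\le\gamma\|x\|_2\|y\|_2\big)\ge0.99,$$
*then $m\ge s^2/25$.*

The column condition is the norm guarantee under $\mathrm{Unif}_1$, which [SWZ25] also assume for this result.

*Proof.* Let $S,S'$ be the supports of $x,y$. Put $M=A^\top A-I$, $R=x^\top My$ and $w=\sum_{i\in S,\,j\in S'}M_{ij}^2$. Given the supports, $R$ is distributed as $\sum_j\sigma_jg_jg_j'$, where the $\sigma_j$ are the singular values of the $S\times S'$ block of $M$ and the $g_j,g_j'$ are independent standard Gaussians. By the same convexity argument as in Lemma 5.3,
$$\mathbb E[\cos2R\mid S,S']=\prod_j(1+4\sigma_j^2)^{-1/2}\le(1+4w)^{-1/2}\le1-\tfrac12\min\{w,1\}.$$
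Hence $\mathbb E\min\{w,1\}\le4\,\mathbb E\sin^2R\le4(0.01+\gamma t)\le0.06$.

The supports meet with probability at most $t^2/d\le1/4$. From now on we condition on their being disjoint. Then $\mathbb E\min\{w,1\}\le0.08$, the set $T=S\cup S'$ is a uniform $2t$-subset, and $(S,S')$ is a uniform bisection of $T$.

Form $A'$ by normalizing the columns that satisfy the column condition, and replacing every other column by a standard basis vector in its own new coordinate. Then $\operatorname{rank}A'\le m+s^2/100$. Let $z$ and $V$ refer to $A'$, and put
$$w'=\sum_{i\in S,\,j\in S'}\langle A_i',A_j'\rangle^2\le\frac{w}{(1-\gamma)^2}\le1.1\,w .$$
As $A'$ has unit columns, $z(T)$ is the same sum taken over all ordered pairs of distinct elements of $T$. Each such pair lies in $S\times S'$ with probability at least $1/4$. Thus $w'\le z(T)$ and $\mathbb E[w'\mid T]\ge z(T)/4$, so
$$\mathbb E\big[\min\{w',1\}\mid T\big]\ge\frac{\mathbb E[w'\mid T]}{\max\{z(T),1\}}\ge\frac14\min\{z(T),1\}.$$
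Lemma 5.3 gives $\mathbb E\,V(T)\ge1-4\cdot1.1\cdot0.08>1/2$. By Lemma 5.1 with $2t$ in place of $s$, we conclude that $m+s^2/100\ge(2t)^2/5\ge s^2/20$. ∎

## References

[Alo03] N. Alon. Problems and results in extremal combinatorics I. *Discrete Mathematics* 273 (2003), 31–53.

[BFG+23] D. Bilyk, D. Ferizović, A. Glazyrin, R. W. Matzke, J. Park and O. Vlasiuk. Optimal measures for multivariate geometric potentials. arXiv:2303.14258, 2023.

[CC19] J. Cahill and P. G. Casazza. Optimal Parseval frames: Total coherence and total volume. arXiv:1910.01733, 2019.

[CW01] A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Mathematical Research Letters* 8 (2001), 233–248.

[DR10] A. Deshpande and L. Rademacher. Efficient volume sampling for row/column subset selection. *FOCS*, 2010. arXiv:1004.4057.

[Ess66] C.-G. Esseen. On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 5 (1966), 210–216.

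[FNZ18] F. Fodor, M. Naszódi and T. Zarnócz. On the volume bound in the Dvoretzky–Rogers lemma. arXiv:1804.03444, 2018.

[JL84] W. B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemporary Mathematics* 26 (1984), 189–206.

[SWZ25] S. Silwal, D. P. Woodruff and Q. Zhang. Beyond worst-case dimensionality reduction for sparse vectors. *ICLR*, 2025. arXiv:2502.19865. Section numbers refer to the arXiv version.

## Appendix A: A Useful Inequality

**Lemma A.1 (Maclaurin).** *If $\lambda_1,\dots,\lambda_m\ge0$ have mean $a$, then $\sum_{j_1<\dots<j_s}\lambda_{j_1}\cdots\lambda_{j_s}\le\binom ms a^s$.*

*Proof.* If the numbers are not all equal, choose $\lambda_i<a<\lambda_j$ and replace them by $a$ and $\lambda_i+\lambda_j-a$. This keeps their sum and raises their product by $(a-\lambda_i)(\lambda_j-a)$. The left side has the form $c_0+c_1(\lambda_i+\lambda_j)+c_2\lambda_i\lambda_j$, where $c_0,c_1,c_2\ge0$ depend only on the other numbers, so it does not decrease. After at most $m$ steps all the numbers equal $a$, and equality holds. ∎
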